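# Polydifferential Lie bialgebras: strict rigidity, wheel classes and entangled graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolff stated that the deformation complex of the canonical map from the properad $\mathrm{Lieb}_{c,d}$ to its polydifferential version has the same cohomology as that of the identity. We correct and strengthen this statement. His operator $\delta$ does not square to zero, and we determine $\ker\delta^2$ exactly, for arbitrary target properads. For $c+d$ even, the claimed quasi-isomorphism becomes an equality of complexes, and the Maurer–Cartan sets are equal too. For $c+d$ odd, there are infinitely many additional classes, which we list. We also compute the cohomology of the at least bivalent entangled graph complex, which Wolff left open.

## 1. Known and new results

Work over a field $\mathbb K$ of characteristic zero. Let $\mathrm{Lieb}_{c,d}$ be the properad of Lie bialgebras with bracket of degree $1-c$ and cobracket of degree $1-d$.

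Starting from the polydifferential functor of Merkulov and Willwacher [MW2], Wolff [W1] (see also [W2]) defined a map $i:\mathrm{Lieb}_{c,d}\to\mathcal D_c(\mathrm{Lieb}_{c,d})$. The strongest previous statements about it that I know are the following.

1. The main theorem of [W1] asserts that the inclusion
$$\mathrm{Def}(\mathrm{Lieb}_{c,d}\xrightarrow{\mathrm{id}}\mathrm{Lieb}_{c,d})\hookrightarrow \mathrm{Def}(\mathrm{Lieb}_{c,d}\xrightarrow{i}\mathcal D_c(\mathrm{Lieb}_{c,d}))\tag{1}$$
is a quasi-isomorphism. Wolff deduces that infinitesimal deformations of $i$ extend to genuine ones.
2. For his complex $\mathrm{GC}^{\ge2}_{c,d}$ of entangled graphs, [W1, §6] gives an injection $H^\bullet(\mathrm{GC}_c)\otimes H^\bullet(\mathrm{GC}_d)\to H^\bullet(\mathrm{GC}^{\ge2}_{c,d})$. The full cohomology is left open.

The cohomology of the left side of (1) is that of the Kontsevich graph complex $\mathrm{GC}_{c+d}$, up to a shift and a rescaling class [MW1, Wi2]. We do not use this fact.

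Statement (1) must be corrected before it can be improved. The operator $\delta$ on its right side **does not square to zero**, even for $c=d=1$ (Example 3.2). A graded space $W$ with such an operator has a largest subcomplex, $\ker\delta^2$, and a largest quotient complex, $W/\delta^2W$. We treat both. The cohomology of the first is $\ker\delta/(\ker\delta\cap\operatorname{im}\delta)$.

Let $Q$ be any dg properad, not necessarily unital, whose operations have at least one input and one output. Let $f$ be a morphism from the augmentation ideal of $\mathrm{Lieb}_{c,d}$ to $Q$. Assume that the images $\beta$ of the bracket and $\gamma$ of the cobracket are nonzero.

Wolff's construction, recalled in §2, gives a space $(W,\delta)$ containing the usual deformation complex $U$ of $f$. For $f=\mathrm{id}$, the inclusion $U\subset W$ is (1).

If $c$ is even and $d$ is odd, let $\omega_m\in W$ be the *wheel* formed by $m$ brackets in a circle. Consecutive brackets share an input vertex, and each has its own output vertex. Its degree is $m(d+1)-c-d$. If $c$ is odd and $d$ is even, define $\omega_m$ dually, using cobrackets. Put
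$$\mathrm{Wh}=\prod_{m\ge2}\mathbb K\,\omega_m\quad(c+d\text{ odd}),\qquad \mathrm{Wh}=0\quad(c+d\text{ even}).$$

**Theorem A.** For all $c,d,Q,f$ as above,
$$\ker\delta^2=U\oplus\mathrm{Wh},\qquad \delta(\mathrm{Wh})=0.$$
The map $\ker\delta^2\to W/\delta^2W$ is an injective quasi-isomorphism. Both complexes have cohomology $H^\bullet(U)\oplus\mathrm{Wh}$.

For $c+d$ even, this proves (1) in both interpretations and in a stronger form: every cocycle of $W$ *lies in* $U$, with no coboundary needed. This includes the Grothendieck–Teichmüller case $c+d=2$. For $c+d$ odd, (1) fails, and its cokernel in cohomology is exactly $\mathrm{Wh}$.

**Theorem B.** Let $c+d$ be even. Allow $f$ to be a morphism from the minimal resolution $\mathrm{HoLieb}_{c,d}$, still with $\beta,\gamma\ne0$. Then $\ker\delta^2=U$. Moreover, for every nilpotent dg commutative algebra $\mathfrak m$, every degree one solution $x\in W\hat\otimes\mathfrak m$ of
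$$(\delta+d_{\mathfrak m})x+\tfrac12[x,x]=0\tag{2}$$
lies in $U\hat\otimes\mathfrak m$.

In particular, for $c+d$ even, every formal deformation of $i$ comes from a unique formal deformation of the identity, without any gauge transformation.

For the last theorem, let $\mathsf G_c=\mathrm{GC}_c[-c]$. This is the complex of connected graphs with at least bivalent vertices of degree $c$ and edges of degree $1-c$; loops are allowed.

Let $\Pi_{p,q}$ be the poset of partitions of $[p]\sqcup[q]$ into at least two parts, each meeting both $[p]$ and $[q]$, ordered by refinement. Put $T^k_{p,q}=\widetilde H^{k-1}(\Pi_{p,q};\mathbb K)$, with $\widetilde H^{-1}(\emptyset)=\mathbb K$.

**Theorem C.** With tensor products completed by loop order,
$$H^\bullet(\mathrm{GC}^{\ge2}_{c,d})\cong\prod_{p,q\ge1}\Big(H^\bullet(\mathsf G_c)^{\otimes p}\otimes H^\bullet(\mathsf G_d)^{\otimes q}\otimes T_{p,q}\Big)_{S_p\times S_q}[c+d].$$
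Here $p,q$ count the components of the two entangled graphs. Wolff's injection is an isomorphism onto the factor $p=q=1$.

For example, $T_{1,q}=\mathbb K$. For $q\ge2$, the poset $\Pi_{2,q}$ is an antichain, so $T_{2,q}$ has dimension $2^q-3$ and lies in degree one.

## 2. Graphs and the operator $\delta$

### Graphs

A graph has *in-vertices*, *out-vertices* and *blocks*. A block
$$\pi(w_1,\dots,w_a;v_1,\dots,v_b)$$
is an element $\pi\in Q(a,b)$ with its output legs attached to out-vertices $w_j$ and its input legs attached to in-vertices $v_j$. It is linear and equivariant in $\pi$. Blocks are the "irreducible connected components" of [W1]. The valence of a vertex is the number of legs attached to it.

To fix signs, write a graph as a graded commutative monomial
$$\prod_{v\text{ in}}\epsilon_v\prod_{w\text{ out}}\eta_w\prod(\text{blocks}),\qquad \deg\epsilon_v=c,\quad\deg\eta_w=d.$$
Monomials that differ by renaming vertices are identified. The degree $|F|$ of a graph is the degree of its monomial minus $c+d$. We often use that
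$$\epsilon_v\epsilon_t\,\beta(z;v,t)\text{ is symmetric in }v,t,\qquad \eta_w\eta_z\,\gamma(w,z;u)\text{ is symmetric in }w,z.\tag{3}$$

Let $W(m,n)$ be the span of connected graphs with $m$ out-vertices and $n$ in-vertices. Put $W=\prod W(m,n)$, over $m,n\ge1$ with $m+n\ge3$. These are the arities of the generators of $\mathrm{HoLieb}_{c,d}$. The tensor product $\hat\otimes$ is taken arity by arity.

For $f=\mathrm{id}$ one may also complete by the number of generators in the blocks. The operator $\delta$ is homogeneous for this number, so the results are unaffected.

Write $W=U\oplus W_+$. Here $U$ consists of the graphs with only univalent vertices, which have exactly one block, and $W_+$ consists of all other graphs.

### Gluing

Wolff's rule [W1, §5] defines $F\circ G$ as a sum over in-vertices $v$ of $F$ and out-vertices $w$ of $G$. Write $F=F'\epsilon_v$ and $G=\eta_wG'$, and form $F'G'$. Then sum over all ways of:

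- joining some legs at $v$ to legs at $w$, composing the blocks in $Q$;
- attaching the remaining legs at $v$ to in-vertices of $G$;
- attaching the remaining legs at $w$ to out-vertices of $F$.

Put $[F,G]=F\circ G-(-1)^{|F||G|}G\circ F$.

**Lemma 2.1.** For $F,G\in U$, the terms of $[F,G]$ with no joined legs cancel. Hence $[U,U]\subset U$.

*Proof.* Such a term of $F\circ G$ identifies one in-vertex and one out-vertex of $F$ with one in-vertex and one out-vertex of $G$. Using these vertices, write $F=\epsilon\eta F_0$ and $G=\epsilon\eta G_0$. The term is $\eta\epsilon F_0G_0$. The matching term of $G\circ F$ is $\eta\epsilon G_0F_0$. The monomials $F_0,G_0$ have degrees $|F|,|G|$, so the two terms cancel in the bracket. ∎

What remains on $U$ is composition along one leg. This is the usual convolution Lie bracket of the deformation complex. The morphism $f$ is encoded by $\alpha=\alpha'+\alpha''$, where
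$$\alpha'=\tfrac12\eta_z\epsilon_s\epsilon_t\,\beta(z;s,t),\qquad \alpha''=-\tfrac12\eta_y\epsilon_s\eta_z\,\gamma(y,z;s).$$
The Lie bialgebra relations read
$$[\alpha',\alpha']=[\alpha',\alpha'']=[\alpha'',\alpha'']=0.\tag{4}$$
The signs in $\alpha',\alpha''$ are a normalization, since (4) is invariant under rescaling each of them. Wolff's operator is
$$\delta F=\partial F+[F,\alpha],$$
where the internal differential $\partial$ of $Q$ acts from the right. Thus $\delta^2F=[[F,\alpha],\alpha]$, and $\delta^2=0$ on $U$.

At most one leg of $\alpha$ can be joined in a gluing. Therefore
$$\delta=\partial+\delta_0+\delta_1,$$
where $\delta_0$ joins one leg and preserves the number of blocks, and $\delta_1$ joins none and adds one block. None of these operators decreases the number of legs minus the number of vertices. Hence $\delta W_+\subset W_+$.

### A formula for $\delta_1$

Extend blocks multilinearly in the vertices. Let $X$ and $Y$ be the sums of the out-vertices and of the in-vertices of $F$.

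A *splitting* of a vertex is an unordered partition of its legs into two nonempty sets. For a splitting $\sigma$ of an in-vertex $v$, let $F^\sigma$ be obtained by moving one of the sets to a new vertex $t$. For a splitting $\tau$ of an out-vertex $w$, define $F^\tau$ likewise, with new vertex $z$.

**Lemma 2.2.** We have $\delta_1=s'+s''$, where
$$s'F=\sum_\sigma F^\sigma\,\epsilon_t\beta(X;v,t),\qquad s''F=\sum_\tau F^\tau\,\eta_z\gamma(w,z;Y).$$

*Proof.* The unjoined terms of $[F,\alpha']$ and $[F,\alpha'']$ are, respectively,
$$\sum_v\big(\tfrac12F|_{v\to v+t}-F\big)\epsilon_t\beta(X;v,t),\qquad \sum_w\big(\tfrac12F|_{w\to w+z}-F\big)\eta_z\gamma(w,z;Y).$$
The substitutions are made in the blocks only. By (3), complementary distributions of legs give equal terms. The two trivial distributions cancel the term $-F$. ∎

This is the vertex splitting differential described in [W1, §6].

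## 3. The square of $\delta$

Put $\Theta=\delta_1^2$. It is the part of $\delta^2$ that adds two blocks.

**Lemma 3.1.** We have $\Theta=A+B$, where
$$AF=\sum_{\sigma,w,u}F^\sigma\,\epsilon_t\beta(z;v,t)\,\eta_z\gamma(w,z;u),$$
$$BF=\sum_{\tau,v,x}F^\tau\,\eta_z\gamma(w,z;t)\,\epsilon_t\beta(x;v,t).$$
In both formulas $t$ and $z$ are new vertices. In $A$, the vertex $w$ runs over the out-vertices of $F$, and $u$ over the in-vertices of $F^\sigma$, including $t$. In $B$, the vertex $v$ runs over the in-vertices of $F$, and $x$ over the out-vertices of $F^\tau$, including $z$.

*Proof.* The factors $\epsilon\beta$ and $\eta\gamma$ have degree one.

In $s's'F$, every configuration arises from both orders of creating the two new blocks. This is clear when different old vertices are split. When one old vertex becomes a path of three vertices, both orders require exactly that the two outer vertices carry old legs. The two orders have opposite signs. So $s's'=0$, and likewise $s''s''=0$.

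In $s''s'F$, the second splitting either divides the old legs at $w$ nontrivially, or separates the new $\beta$-leg from all of them. The terms of the second kind form $AF$. In the same way, $s's''F$ consists of $BF$ and of terms of the first kind. The terms of the first kind in the two compositions differ only in the order of the two odd factors, so they cancel. ∎

**Example 3.2.** Let $c=d=1$, and put $b(x;i,j)=\epsilon_i\epsilon_j\beta(x;i,j)$. This factor is even and symmetric in $i,j$. Take
$$G=\eta_x\,b(x;1,2)\,b(x;3,4).$$
All in-vertices are univalent, so $s'G=0$. Next,
$$s''G=4\,\eta_x\,b(x;1,2)\,b(y;3,4)\,\eta_y\gamma(x,y;1).$$
Only the in-vertex $1$ can now be split. The part of $\delta^2G$ with four blocks and five in-vertices is therefore
$$4\,\eta_x\,b(x;1,2)\,b(y;3,4)\,\eta_y\gamma(x,y;5)\,\epsilon_5\big(\beta(x;1,5)+\beta(y;1,5)\big).$$
These two graphs are not isomorphic. The only nontrivial automorphism of each exchanges $3$ and $4$, and acts by $+1$. Hence $\delta^2G\ne0$.

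The cause is that the gluing rule is not associative. If two graphs are glued to different outputs of a third, the legs of the one glued last may land on free inputs of the one glued first. This concerns the rule in [W1, §5]; I make no claim about the results of [MW2].

## 4. The wheels are cocycles

Let $\kappa(v,t)=\epsilon_t\beta(z;v,t)\eta_z$, with a separate out-vertex $z$ for each factor. It has degree $d+1$. For $m\ge2$ define the *polygon*
$$P_m=\kappa(v_0,v_1)\,\kappa(v_1,v_2)\cdots\kappa(v_{m-1},v_0).$$
For $c$ even and $d$ odd, $\omega_m=P_m$.

**Lemma 4.1.** If $c+d$ is odd, then $\omega_m\ne0$ and $\delta\omega_m=0$.

*Proof.* Take $c$ even and $d$ odd. The other case follows by exchanging inputs and outputs.

All factors $\epsilon$ and $\beta\eta$ are even, and $\beta$ is symmetric. So every automorphism acts by $+1$, and $\omega_m\ne0$.

Clearly $\partial\omega_m=0$. Also $s''\omega_m=0$, because the out-vertices are univalent. Each term of $s'\omega_m$ is an $(m+1)$-gon in which two blocks share an out-vertex. The reflection exchanging these two odd blocks acts by $-1$. Hence $s'\omega_m=0$.

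It remains to treat $\delta_0$. Fix one block and write
$$\omega_m=\rho\cdot\eta_z\epsilon_r\epsilon_s\beta(z;r,s).$$
The monomial $\rho$ is even, and has one leg at $r$ and one at $s$. For $\Phi\in U$, let $\Phi^\sharp$ be $\rho\Phi$, summed over all attachments of these two legs to two distinct in-vertices of $\Phi$. Then $\omega_m=(\alpha')^\sharp$.

Since $|\omega_m|$ is odd, $[\omega_m,\alpha]=\omega_m\circ\alpha+\alpha\circ\omega_m$. Collect the terms in which $\alpha$ is joined to the fixed block.

- For $\alpha''$, the composite block has two inputs, and each of their vertices receives one leg of $\rho$. These terms sum to $[\alpha',\alpha'']^\sharp$.
- For $\alpha'$, the composite is an iterated bracket with three inputs. The product $\alpha'\circ\omega_m$ gives the attachments with both legs of $\rho$ at the inner bracket. The product $\omega_m\circ\alpha'$ gives all other attachments. These terms sum to $\frac12[\alpha',\alpha']^\sharp$.

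Both sums vanish by (4). ∎

## 5. The kernel of $\Theta$

This is the main step. It uses neither the compositions in $Q$ nor the relations (4).

**Proposition 5.1.** If $F\in W_+$ is a finite sum of graphs and $\Theta F=0$, then $F\in\mathrm{Wh}$.

### Preparation

Choose a decomposition $Q=\mathbb K\beta\oplus\mathbb K\gamma\oplus Q'$ of graded $\mathbb S$-bimodules, and use only blocks of these three types. The *shape* of a graph is its isomorphism class when we remember only the types of its blocks. The span of graphs is a direct sum over shapes. A graph *occurs* in $F$ if $F$ has a nonzero component of that shape.

Call the individual terms in Lemma 3.1 *$A$-moves* and *$B$-moves*. Exchanging inputs with outputs, and $c$ with $d$, exchanges the two kinds of move. We call this symmetry *duality*.

A *hinge* is a bivalent vertex with one leg on a $\beta$-block and one on a $\gamma$-block. If an out-hinge $z$ has blocks $\beta(z;v,t)$ and $\gamma(w,z;u)$, call $v,t$ its *ends* and $w,u$ its *anchors*. Use the dual terms for in-hinges. Each move has a *new hinge*: $z$ for an $A$-move and $t$ for a $B$-move.

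Put
$$L(v,t)=\epsilon_t\beta(z;v,t)\,\eta_z\gamma(w,z;u).$$
This factor has degree two. If an out-hinge $z$ of a graph $H$ has distinct ends, write $H=H_0L(v,t)$ and define
$$H/z=H_0|_{t\to v}.$$
By (3), this does not depend on which end is called $t$. Define removal of in-hinges dually. Removing the new hinge of a move recovers the original graph, with sign $+1$.

Any isomorphism-invariant rule for selecting hinges with distinct ends defines a linear operator $R:H\mapsto\sum H/z$. Its values are allowed to be disconnected. We will use the following observation.

> $(*)$ Suppose $\Theta F=0$ and $R\Theta G=n(G)\,G$ for all graphs $G$ occurring in $F$, where the integer $n(G)$ depends only on the shape. Then no graph with $n(G)>0$ occurs in $F$.

The same holds for any other linear operator in place of $\Theta$.

Let $e_{\rm in}$ be the number of input legs minus the number of in-vertices, and define $e_{\rm out}$ dually. Every move increases both by two. We may therefore assume that both are constant on $F$. They are not both zero, because $F\in W_+$.

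### Case 1: $e_{\rm in}>0$ and $e_{\rm out}>0$

No move creates a univalent vertex. Call a move *tame* if it attaches no new leg to a univalent vertex of the original graph. Let $\Theta_0$ be the sum of the tame moves. The part of $F$ with the most univalent vertices is killed by $\Theta_0$. So it suffices to show that $\Theta_0F=0$ implies $F=0$.

Tame moves have two properties.

- An old leg lies at a univalent vertex after the move if and only if it did before.
- Both anchors of the new hinge have valence at least three.

Call a hinge *active* if none of its ends or anchors is univalent.

**Step 1. No graph occurring in $F$ has an active hinge.**

By duality it suffices to treat out-hinges. A *chain of length $k$* is a sequence of distinct active out-hinges $z_1,\dots,z_k$ such that:

- all $z_i$ have the same anchors $w,u$;
- $z_i$ has ends $v_{i-1},v_i$, where $v_1,\dots,v_{k-1}$ are bivalent.

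We allow $v_0=v_k$. If $k\ge2$, each $z_i$ has distinct ends, and the graph has the form
$$H=H_0\,L(v_0,v_1)\cdots L(v_{k-1},v_k).$$
Since $L$ is even, $H/z_i$ is the same expression with $k-1$ factors. In particular it is independent of $i$, including its sign.

Suppose an active out-hinge occurs. Let $k\ge1$ be the greatest length of a chain in a graph occurring in $F$. Define $RH=\sum H/z_1$, summed over the chains of length $k+1$ in $H$.

Let $H$ come from an occurring graph $G$ by a tame move, and let $Z$ be a chain of length $k+1$ in $H$. Then $Z$ uses a new block. Otherwise its hinges and interior vertices would be untouched by the move, and $Z$ would be a chain in $G$.

The move cannot be a $B$-move. The new $\beta$ of a tame $B$-move has its output at a vertex of valence at least three, which is not a hinge. Its new $\gamma$ has its input at a vertex with only one $\gamma$-leg, whereas the anchor $u$ of $Z$ has at least $k+1\ge2$.

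So the move is an $A$-move. The only out-hinge on its new blocks is the new hinge, which therefore belongs to $Z$. Hence $Z$ contributes exactly $G$ to $RH$. It follows that $R\Theta_0G=n(G)G$, where $n(G)$ counts pairs of a tame move and a resulting chain of length $k+1$.

Now suppose $G$ has a chain of length $k$. Split $v_k$ by separating the last leg of the chain from its other legs, and use the anchors of the chain. This is a tame $A$-move, because the hinges are active. It produces a chain of length $k+1$. So $n(G)>0$, contradicting $(*)$.

**Step 2. $F=0$.**

Call a hinge *strong* if it is active, has distinct ends, and has both anchors of valence at least three. Let $R$ sum over removals of strong hinges.

Apply a tame $A$-move to an occurring graph $G$. Its new hinge $z$ is strong, and we claim no other hinge is. A hinge with two old legs was inactive by Step 1, and stays inactive. A hinge other than $z$ with a new leg must be $v$ or $t$. Its $\beta$-block is then the new one, so one of its anchors is the bivalent vertex $z$. This proves the claim. The same holds for $B$-moves by duality.

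Thus $R\Theta_0G=n(G)G$, where $n(G)$ is the number of tame moves on $G$. This number is positive, since $G$ has a non-univalent vertex of each kind. By $(*)$, $F=0$.

### Case 2: $e_{\rm out}=0$ and $e_{\rm in}>0$

All out-vertices are univalent, so $\Theta F=AF$. After a move, the only non-univalent out-vertices are $z$ and $w$. Both are bivalent. The vertex $w$ is a hinge exactly when its old leg belongs to a $\beta$-block.

**Step 3. Only $\beta$-blocks occur.**

Let $R$ remove the out-hinge when there is exactly one and its ends are distinct. Let $R$ be zero otherwise. Then $RAG=n(G)G$, with $n(G)>0$ whenever $G$ has a block that is not of type $\beta$. Apply $(*)$.

We can now regard each occurring graph as an ordinary connected multigraph on its in-vertices. Its edges are the $\beta$-blocks, and each edge has its own out-vertex.

**Step 4. Only polygons occur.**

Put $g(G)=0$ if $G$ has a univalent in-vertex. Otherwise let $g(G)$ be the length of a shortest cycle. Suppose a non-polygon occurs, and choose one, $G$, with $g(G)$ minimal. Choose an edge $e$ and a splitting as follows.

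- If $g(G)=0$, take $e$ with a univalent end, and take any splitting.
- If $g(G)>0$, take $e$ on a shortest cycle. Choose a half-edge of an edge outside this cycle, and split it off from its vertex.

Perform the $A$-move with this splitting, with $w$ the out-vertex of $e$, and with $u=v$. Call the result $H$. Its out-hinges are $z$ and $w$. So a graph that produces the shape of $H$ by an $A$-move has the shape of $H/z=G$ or of $H/w$.

If $g(G)\le1$, then $e$ still has a univalent end or is still a loop in $H$. In this case $w$ cannot be the new hinge of a move.

If $g(G)>1$, then $H/w$ has a cycle of length $g(G)-1$. It has the same first Betti number as $G$, which is at least two. So it is a non-polygon with smaller $g$, and it does not occur in $F$.

In either case no automorphism of $H$ exchanges $z$ and $w$. Define $R$ to remove $z$ on graphs of this shape, and to vanish on other shapes. Then $RAF$ is a positive multiple of the $G$-component of $F$. This is a contradiction.

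**Step 5. The polygons.**

Different polygons have different arities, so we can treat each $P_m$ separately.

*Suppose $c$ and $d$ are odd.* A reflection fixing $v_0$ reverses a word of $2m-1$ odd factors, namely the $m$ factors $\beta\eta$ and the other $m-1$ factors $\epsilon$. It also flips $m$ antisymmetric brackets. Its sign is $(-1)^{m-1}(-1)^m=-1$. So $P_m=0$.

*Suppose $d$ is even.* Then $\kappa$ and $\gamma$ are odd, and $\gamma$ is symmetric. Let $R$ sum over removals of all out-hinges with distinct ends. Consider a move on $P_m$ in which the new edge follows the edge of $w$ in cyclic order, with $j$ edges in between. Its result is
$$H=\pm\,\kappa_w\,\kappa_1\cdots\kappa_j\,\kappa_z\,\gamma(w,z;u)\,\kappa_{j+1}\cdots\kappa_{m-1}.$$
We have $H/z=P_m$. To remove $w$, move $\gamma$ to the left past $j+1$ odd factors. This gives $H/w=(-1)^{j+1}P_m$. Therefore
$$RAP_m=\sum_{\text{moves}}\big(1+(-1)^{j+1}\big)P_m.$$
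The value $j=1$ occurs because $m\ge2$. By $(*)$, $P_m$ does not occur in $F$.

The only remaining parity is $c$ even and $d$ odd, where $P_m=\omega_m$. This settles Case 2.

The case $e_{\rm in}=0<e_{\rm out}$ is dual. Proposition 5.1 is proved. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** By §2 and Lemma 4.1, $U\oplus\mathrm{Wh}\subset\ker\delta^2$ and $\delta(\mathrm{Wh})=0$.

Conversely, suppose $\delta^2F=0$. The operator $\delta^2$ increases the total number of vertices by exactly two, so we may assume that $F$ is a finite sum. Subtract its components in $U$ and in the shapes of the wheels. If the remainder is nonzero, its part with the most blocks is killed by $\Theta$. That part lies in $W_+$ and contains no wheel, contradicting Proposition 5.1. Hence
$$N:=\ker\delta^2=U\oplus\mathrm{Wh}.$$

Next, $\delta$ is injective on $C=W/N$. Indeed, suppose $\delta F\in N$, and let $F_+$ be the $W_+$-component of $F$. Then $\delta F_+\in N\cap W_+=\mathrm{Wh}$. So $\delta^2F_+=0$ and $F\in N$.

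It follows that $N\cap\delta^2W=0$. We obtain an exact sequence of complexes
$$0\to N\to W/\delta^2W\to C/\delta^2C\to0.$$
The last complex is acyclic, because $\delta x=\delta^2y$ in $C$ implies $x=\delta y$. ∎

**Proof of Theorem B.** Now $\alpha=\alpha_3+\alpha_4+\cdots$ is a Maurer–Cartan element of $U$, where the subscript counts vertices. We have $\alpha_3=\alpha'+\alpha''$ and $\partial\alpha_3=0$. As before, $\delta$ preserves $U$ and $W_+$, and squares to zero on $U$. In general,
$$\delta^2F=[F,\partial\alpha]+[[F,\alpha],\alpha].$$

Let $0\ne F\in W_+$, and let $F_k$ be its nonzero component with the least number $k$ of vertices. The part of $\delta^2F$ with $k+2$ vertices is
$$[F_k,\partial\alpha_4]+[[F_k,\alpha_3],\alpha_3].$$
Let $F_k^{\rm top}$ be the part of $F_k$ with the greatest number $b$ of blocks. The part of this expression with $b+2$ blocks is $\Theta F_k^{\rm top}$. It is nonzero by Proposition 5.1, since $\mathrm{Wh}=0$. Thus $\delta^2$ is injective on $W_+$.

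Write a solution of (2) as $x=x_U+x_+$, and suppose $x_+\in W_+\hat\otimes\mathfrak m^r$. This holds for $r=1$. By Lemma 2.1, $[x_U,x_U]$ has no $W_+$-component. Every bracket involving $x_+$ has coefficients in $\mathfrak m^{r+1}$. Hence
$$(\delta+d_{\mathfrak m})x_+\equiv0\pmod{\mathfrak m^{r+1}}.$$
Applying $\delta+d_{\mathfrak m}$ again gives $\delta^2x_+\equiv0$. By injectivity, $x_+\in W_+\hat\otimes\mathfrak m^{r+1}$. Since $\mathfrak m$ is nilpotent, $x_+=0$. ∎

## 7. Entangled graphs

Take $Q=\mathbb K\beta\oplus\mathbb K\gamma$, with all compositions zero. Then $W$ is Wolff's space $\mathrm{fcGC}_{c,d}$, and $\delta=s'+s''$. Theorem A gives the cohomology $\mathbb K^2\oplus\mathrm{Wh}$. So the two-dimensionality asserted in [W1, §6] holds exactly when $c+d$ is even.

A graph is now a pair $(\Gamma_1,\Gamma_2)$. The graph $\Gamma_1$ has the in-vertices as vertices and the $\beta$-blocks as edges. The output of each edge is a *hair* on $\Gamma_2$. The graph $\Gamma_2$ is described dually.

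The complex $\mathrm{GC}^{\ge2}_{c,d}$ is the quotient by graphs in which some vertex has fewer than two half-edges, hairs not counted. These graphs span a $\delta$-stable subspace. The quotient is a genuine complex by Lemma 3.1, since a hinge has only one half-edge.

For $c,d$ both even, we also admit the pair of two one-vertex loops, as Wolff's injection requires. It spans a one-dimensional direct summand.

The differential preserves the components and the loop orders of $\Gamma_1$ and $\Gamma_2$. With these data fixed, each degree is finite-dimensional. All filtrations below are therefore finite in each degree.

For nonempty finite sets $I,J$, let $C(I,J)$ be the following variant of $\mathrm{GC}^{\ge2}_{c,d}$. The components of $\Gamma_1$ and $\Gamma_2$ are labelled bijectively by $I$ and $J$. The pair need not be connected through its hairs, and there is no overall degree shift. Summing over all hair attachments gives
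$$\mathrm{Sym}:\mathsf G_c^{\otimes I}\otimes\mathsf G_d^{\otimes J}\to C(I,J).$$

**Lemma 7.1.** The map $\mathrm{Sym}$ is a quasi-isomorphism.

*Proof.* The position of a hair on a graph is a vector in the span $V$ of its vertices. Call the hair *constant* if this vector is a multiple of the sum of all vertices. Put $\overline V=V/\text{constants}$.

A splitting acts on $V$ by $v\mapsto v+t$, which preserves constants. The hair of a new edge is constant. So the elements with at most $r$ non-constant hairs span a subcomplex $\mathcal F_r$. The map $\mathrm{Sym}$ is an isomorphism onto $\mathcal F_0$.

Let $M_c(a,b)$ be the complex of graphs $\Gamma_1$ with $a$ numbered, directed *marked* edges and with coefficients in $\overline V^{\otimes b}$. New edges are unmarked. Define $M_d$ in the same way for $\Gamma_2$. Marking the edges with non-constant hair identifies $\mathcal F_r/\mathcal F_{r-1}$ with the direct sum, over $a+b=r$, of the coinvariants of
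$$M_c(a,b)\otimes M_d(b,a)$$
under the finite group that renumbers and flips marked edges. By duality it suffices to show that $M_c(a,b)$ is acyclic for $a\ge1$.

Apply the exact sequence $0\to\mathbb K\to V\to\overline V\to0$ to each tensor factor in turn. This reduces the claim to coefficients $V^{\otimes b'}$ with $b'\ge0$. These are graphs with $b'$ numbered hairs attached to actual vertices.

We use the standard argument with strings of bivalent vertices (compare [Wi1] and the antennas of [W1]). Start at the vertex carrying the initial half-edge of the first marked edge. While the current vertex is bivalent and hairless, and its other half-edge belongs to an unmarked edge, follow that edge. Let $k\ge0$ be the number of edges traversed.

Contracting this string gives a *core* graph with $k=0$. A graph is determined by its core and by $k$. Automorphisms fix the string, so a graph vanishes by symmetry exactly when its core does.

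Filter by the number of vertices of the core. The associated graded differential only lengthens the string. There are $k+1$ places to insert the new edge, and their signs alternate because $\epsilon\beta$ is odd. So the map from length $k$ to length $k+1$ is an isomorphism for $k$ even and zero for $k$ odd. The complex is acyclic. ∎

**Proof of Theorem C.** Fix $I=[p]$ and $J=[q]$, and write $C=C(I,J)$ and $\Pi=\Pi_{p,q}$.

Connectivity through hairs assigns to each graph a partition of $I\sqcup J$. Each part meets both $I$ and $J$, since every component has an edge. The differential can only coarsen this partition. Let $C^{\rm conn}$ be the subcomplex where it has one part. The $(p,q)$-summand of $\mathrm{GC}^{\ge2}_{c,d}$ is $(C^{\rm conn})_{S_p\times S_q}[c+d]$.

For $\pi\in\Pi$, let $C_\pi$ be the quotient of $C$ spanned by the graphs whose partition refines $\pi$. As a complex,
$$C_\pi=\bigotimes_{D\in\pi}C(D\cap I,D\cap J).$$
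Put $K=\mathsf G_c^{\otimes p}\otimes\mathsf G_d^{\otimes q}$. By Lemma 7.1, $\mathrm{Sym}$ induces quasi-isomorphisms $K\to C$ and $K\to C_\pi$. They commute with all projections.

The projections and the simplicial coboundary give the usual nerve resolution
$$0\to C^{\rm conn}\to C\to\bigoplus_{\pi_0}C_{\pi_0}\to\bigoplus_{\pi_0<\pi_1}C_{\pi_0}\to\cdots.\tag{5}$$
We check exactness one graph at a time. A connected graph appears only in the first two terms. A graph with partition $\sigma\in\Pi$ contributes the augmented cochain complex of the poset $\{\pi\in\Pi:\pi\ge\sigma\}$. This poset has a least element, so that complex is acyclic.

Thus $C^{\rm conn}$ is quasi-isomorphic to the total complex of the remaining terms of (5). Replacing $C$ and each $C_\pi$ by $K$ gives $K\otimes\widetilde C^{\bullet-1}(\Pi)$, where $\widetilde C^\bullet$ denotes augmented simplicial cochains. Hence
$$H^\bullet(C^{\rm conn})\cong H^\bullet(K)\otimes T_{p,q}.$$
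All maps are $S_p\times S_q$-equivariant, and taking coinvariants is exact in characteristic zero. This proves the formula. For $p=q=1$, the poset $\Pi$ is empty and the isomorphism is induced by Wolff's map $\mathrm{Sym}$. ∎
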